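\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{A short proof of the uniqueness of the first eigenfunction for singular fully non linear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\def\R{\mathbb{R}}
\def\Ob{\overline{\Omega}}
\def\Mm{\mathcal{M}^-_{a,A}}
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\section{Introduction}

The principal eigenvalue of a linear elliptic operator is simple because of the strong maximum principle \cite{BNV}, and the same reason applies to uniformly elliptic operators such as those of Pucci \cite{QS}. For the $p$-Laplacian this argument breaks down at the critical points of the eigenfunction, and in a general domain one relies on the variational structure \cite{A,L}.

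The operators considered here are singular at critical points and are not variational. A model is
$$F[u]=|\nabla u|^\alpha\left(\mathcal{M}^+_{a,A}(D^2u)+h(x)\cdot\nabla u\right),\qquad -1<\alpha\le 0,$$
where $\mathcal{M}^\pm_{a,A}$ are the Pucci operators. Birindelli and Demengel \cite{BD2} constructed a principal eigenvalue $\lambda^+$ and a positive solution of
\begin{equation}\label{eig}
\left\{\begin{array}{ll}
F[u]+(c(x)+\lambda^+)u^{1+\alpha}=0&\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega.
\end{array}\right.
\end{equation}
The main theorem of their paper \cite{BD} (Theorem 4.1 there) says that, when $c+\lambda^+>0$, this solution is unique up to a factor, provided that $\partial\Omega$ is connected, or that $N=2$ and $\partial\Omega$ has at most two components.

We give a simpler proof of that theorem, for the whole class of operators of \cite{BD}. Since the proof does not count boundary components, it also covers all regular bounded plane domains. When the operator is convex or concave in the Hessian, as the model is, it covers all regular bounded domains of $\R^N$. To our knowledge these additional cases are new.

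\medskip
Let us describe the idea. Normalize two eigenfunctions so that $u\ge v$ with contact somewhere, and let $E$ be the contact set. Contact spreads wherever $\nabla u\neq0$, so only a wall of critical points can stop it. In \cite{BD} such walls are excluded by proving that they are connected, through three claims of plane topology, and then that $u$ is constant on each, through the Morse--Sard theorem in Sobolev spaces \cite{Fi}. We do not study the wall at all: \emph{we replace $\nabla u$ and $\nabla v$ by zero on $E$}. As they already vanish on the wall, the new fields are again gradients, of functions $U$ and $V$ which satisfy the old equations at their non critical points. A weak comparison of $V$ with $(1+\varepsilon)U$ then gives $u\equiv v$.

This weak comparison is Proposition \ref{comp}, and it also yields the two other ingredients, namely $C^1$ regularity and the spreading of contact at non critical points. Thus the regularized equation, the fixed point theorem, the Lipschitz estimates for singular equations and the comparison principle below the eigenvalue, all used in \cite{BD}, are no longer needed. We quote no result on singular operators. As in \cite{BD}, we do use the classical $C^{1,\beta}$ and $W^{2,p}$ estimates for uniformly elliptic equations.

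\medskip
Several ideas are borrowed. We follow \cite{BD} in studying the extrema of the quotient of two eigenfunctions with Hopf's lemma. For a connected boundary this scheme goes back to Sakaguchi \cite{Sa}; see also \cite{CFK}. The proof of Proposition \ref{comp} adapts the doubling of variables with a high power of \cite{BD1} (see also \cite{JLM}) to functions which may have flat parts. The $C^{1,\beta}$ regularity is known \cite{BD,BBLL}. Our proof of it uses a Yosida approximation and, like that of \cite{BD}, the sublinear growth of $|\nabla u|^{-\alpha}$; for regularity from two viscosity inequalities when $\alpha=0$, see \cite{Sc}. Finally, Damascelli and Sciunzi \cite{DS} truncated the gradient on one side of the critical set, in an integration by parts for the $p$-Laplacian. What we add is the use of a primitive of the truncated gradient as a comparison function.

Section 2 contains the hypotheses and the classical results that we use. The weak comparison and the regularity are proved in Section 3, and the uniqueness in Section 4.

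\section{Hypotheses and known results}

Throughout, $\Omega\subset\R^N$ is a bounded connected open set of class $C^2$, $-1<\alpha\le0$, and $S$ is the space of symmetric matrices. We set
$$G(x,p,M)=\tilde F(x,M)+h(x)\cdot p,\qquad F(x,p,M)=|p|^\alpha G(x,p,M)\quad(p\ne0),$$
and write $G[u]$, $F[u]$ for their values at $(x,\nabla u,D^2u)$. The hypotheses are those of \cite{BD}.

\begin{itemize}
\item[(F)] $\tilde F$ is continuous on $\Omega\times S$, positively homogeneous of degree one in $M$, and for some $0<a\le A$,
$$a\operatorname{tr}P\le\tilde F(x,M+P)-\tilde F(x,M)\le A\operatorname{tr}P\quad\mbox{whenever }P\ge0.$$
\item[(J)] For some continuous $\omega$ with $\omega(0)=0$, one has $\tilde F(x,X)-\tilde F(y,-Y)\le\omega(\zeta|x-y|^2)$ whenever $x\ne y$, $\zeta>0$ and
\begin{equation}\label{mat}
-\zeta\begin{pmatrix}I&0\\0&I\end{pmatrix}\le\begin{pmatrix}X&0\\0&Y\end{pmatrix}\le4\zeta\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
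\end{equation}
\item[(H)] $h$ is H\"older continuous on $\Ob$ (the exponent plays no role here).
\end{itemize}
They are preserved when $\tilde F(x,M)$ is replaced by $-\tilde F(x,-M)$, which corresponds to changing $u$ into $-u$.

Dividing $(X,Y,\zeta)$ by $\zeta|x-y|^2$ and using the homogeneity, we see that (\ref{mat}) implies
\begin{equation}\label{J}
\tilde F(x,X)-\tilde F(y,-Y)\le L\zeta|x-y|^2,\qquad L=|\omega(1)|.
\end{equation}
If $\|M\|=1$ and $0<s=|x-y|\le1$, then (\ref{mat}) holds for $X=M$, $Y=-M-sI$, $\zeta=2/s$, because $M\xi\cdot\xi-M\eta\cdot\eta\le(1+1/s)|\xi-\eta|^2+s|\eta|^2$. Hence
$$|\tilde F(x,M)-\tilde F(y,M)|\le C|x-y|\,\|M\|,$$
which is more than the continuity in $x$ needed for Theorem \ref{known} below.

\begin{defi}
For continuous $u$ and $f$, we write $F[u]\le f$ if $F[\phi](x)\le f(x)$ whenever $\phi$ is $C^2$, $u-\phi$ has a local minimum at $x$, and $\nabla\phi(x)\ne0$. The inequality $F[u]\ge f$ is defined symmetrically, and $F[u]=f$ means that both hold.
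\end{defi}

A viscosity solution in the sense of \cite{BD} satisfies $F[u]=f$ and, in addition, $f=0$ on every ball where $u$ is constant. We keep the two requirements apart, since our auxiliary functions satisfy only the first. Equations for $G$ are meant in the usual viscosity sense \cite{CIL}.

We now recall three classical results.

\begin{theo}\label{known}
Let $g\in C(\Ob)$. All solutions below are continuous on $\Ob$ and vanish on $\partial\Omega$.

1) For every $k>0$ the equation $G[w]-kw=g$ has a solution.

2) There are $\beta\in(0,1)$ and $C$, depending only on $G$ and $\Omega$, such that any solution of $G[w]=g$ satisfies $\|w\|_{C^{1,\beta}(\Ob)}\le C|g|_\infty$.

3) If $N=2$, or if $\tilde F$ is convex or concave in $M$, such a solution also satisfies $\|w\|_{W^{2,p}(\Omega')}\le C_{p,\Omega'}|g|_\infty$ for $N<p<\infty$ and $\Omega'\subset\subset\Omega$.
\end{theo}

For 1) see \cite{CKLS}. Part 2) is the estimate of Caffarelli, \'Swi\c{e}ch and Winter (see \cite[Theorem 1.4]{SS} or \cite[Theorem 1.1]{No}), together with the maximum principle. Part 3) is \cite[Theorem 7.1]{CC}, applied on small balls to $\tilde F(x,D^2w)=g-h\cdot\nabla w$. The $C^{1,1}$ estimates that it requires for frozen coefficients are due to Evans and Krylov in the convex or concave case \cite[Chapter 6]{CC}, and to Nirenberg \cite{Ni} in the plane (for viscosity solutions see \cite[Theorem A.1]{Go}).

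\begin{lemme}[{\cite[Theorem 3.2]{CIL}}]\label{sums}
Let $u,v$ be continuous and $\Phi$ be $C^2$. Suppose that $v(x)-u(y)-\Phi(x-y)$ has an interior local maximum at $(\bar x,\bar y)$, and that $0\le D^2\Phi(\bar x-\bar y)\le\mu I$ with $\mu>0$. Put $p=\nabla\Phi(\bar x-\bar y)$. Then there are $X,Y$ satisfying (\ref{mat}) with $\zeta=3\mu$, such that $(p,X)\in\overline J^{2,+}v(\bar x)$ and $(p,-Y)\in\overline J^{2,-}u(\bar y)$.
\end{lemme}

\begin{lemme}[Hopf]\label{hopf}
Let $O$ be a connected open set and let $w\in C^1(\overline O)$, $w\ge0$, satisfy $\Mm(D^2w)-b|\nabla w|\le0$ in $O$ for a constant $b$, at least for test functions with non zero gradient. If $w$ and $\nabla w$ both vanish at a point of $O$, or at a point of $\partial O$ having an interior sphere, then $w\equiv0$.
\end{lemme}

The usual proof applies, since its only test function, $\delta(e^{-\gamma|x-x_1|^2}-e^{-\gamma R^2})$ in the annulus $R/2<|x-x_1|<R$, has no critical point.

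\section{Weak comparison and regularity}

\begin{prop}\label{comp}
Let $Q\subset\Ob$ be compact, $u$ Lipschitz on $Q$ and $v$ continuous on $Q$. Let $Z$ be the set where $v-u$ attains its maximum over $Q$. Call $z\in Z$ \emph{flat} if $u$ is constant on a neighborhood of $z$ in $Q$. Suppose that each $z\in Z$ either is flat, or is the center of a ball contained in $Q\cap\Omega$ in which
$$F[u]\le f,\qquad F[v]\ge g,\qquad f<\min(g,0)$$
for some continuous $f$ and $g$. Then every point of $Z$ is flat.
\end{prop}

We postpone the proof and first deduce the regularity.

\begin{cor}\label{reg}
Let $u\in C(\Ob)$ vanish on $\partial\Omega$ and satisfy $-m\le F[u]\le m$ in $\Omega$, for a constant $m\geq0$. Then $u\in C^{1,\beta}(\Ob)$. If $N=2$, or if $\tilde F$ is convex or concave in $M$, then also $u\in W^{2,p}_{loc}(\Omega)$ for all $p<\infty$.
\end{cor}

\noindent{\em Proof of Corollary \ref{reg}.}
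By Theorem \ref{known} there is $u_k\in C^{1,\beta}(\Ob)$ with
$$G[u_k]=k(u_k-u)\ \mbox{ in }\Omega,\qquad u_k=0\ \mbox{ on }\partial\Omega.$$
Put $\ell_k=1+|\nabla u_k|_\infty$. We claim that
\begin{equation}\label{yos}
k|u-u_k|_\infty\le m\,\ell_k^{-\alpha}.
\end{equation}
Suppose that $k\max(u-u_k)>m\ell_k^{-\alpha}$. The maximum points lie in $\Omega$, and near each of them, since $\alpha\le0$,
$$F[u_k]\le k\ell_k^{\alpha}(u_k-u)<-m\le F[u].$$
By Proposition \ref{comp} with $Q=\Ob$, the function $u_k$ is constant near these points. This is impossible, as $G[u_k]<0$ there. Changing signs gives the other half of (\ref{yos}).

Theorem \ref{known} now gives $\ell_k\le1+Cm\ell_k^{-\alpha}$, and so $\ell_k$ is bounded, because $-\alpha<1$. By (\ref{yos}), $u_k\to u$ uniformly and $G[u_k]$ stays bounded. Hence the estimates 2) and 3) are uniform in $k$ and pass to $u$.
\qed

\noindent{\em Proof of Proposition \ref{comp}.}
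Fix $q>\frac{2+\alpha}{1+\alpha}\ge2$. For each integer $j\ge1$, let $(x_j,y_j)$ maximize
$$v(x)-u(y)-j|x-y|^{q+1}\quad\mbox{on }Q\times Q.$$

{\em Step 1: $x_j=y_j$ for some $j$.} Suppose not. Comparing with the pair $(x_j,x_j)$, we get
\begin{equation}\label{lip}
0<j|x_j-y_j|^{q+1}\le u(x_j)-u(y_j)\le C|x_j-y_j|.
\end{equation}
So $|x_j-y_j|\to0$, and the vectors $p_j=j(q+1)|x_j-y_j|^{q-1}(x_j-y_j)$ are non zero and bounded. Since $v(x_j)-u(y_j)\ge\max_Q(v-u)$, along a subsequence $x_j$ and $y_j$ tend to some $z\in Z$. By (\ref{lip}) this point is not flat, so the differential inequalities hold around it. Lemma \ref{sums}, with $\mu=q|p_j|/|x_j-y_j|$, and (\ref{J}) give for large $j$
\begin{align*}
g(x_j)-f(y_j)&\le F(x_j,p_j,X)-F(y_j,p_j,-Y)\\
&\le|p_j|^{1+\alpha}\big(3qL|x_j-y_j|+|h(x_j)-h(y_j)|\big).
\end{align*}
The right-hand side tends to $0$, which contradicts $f(z)<g(z)$.

\smallskip
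{\em Step 2.} For this $j$ the maximum over $Q\times Q$ equals $\max_Q(v-u)$. Hence \emph{every} $z\in Z$ satisfies
$$u(y)\ge u(z)-j|y-z|^{q+1}\quad\mbox{for all }y\in Q.$$
Suppose that $z$ is not flat. On a small closed ball $B$ centered at $z$ we then have $F[u]\le f<0$, and $z$ is the only minimum point of $u+|\cdot-z|^q$ in $B$. Let $y_x$ be a minimum point of $u+|\cdot-x|^q$ in $B$, so that $y_x\to z$ as $x\to z$. If $x$ is near $z$ and $y_x\ne x$, then $-|\cdot-x|^q$ is an admissible test function at $y_x$, and
$$f(y_x)\ge-C|y_x-x|^{q(1+\alpha)-2-\alpha}.$$
The exponent is positive and $f(z)<0$, so this fails for $x$ close enough to $z$. Thus $y_x=x$ for all such $x$. It follows that $u(x)\le u(y)+|x-y|^q$ for all $x,y$ near $z$. As $q>1$, $u$ is constant near $z$, a contradiction.
\qed

\section{Strict comparison and uniqueness of the eigenfunction}

Let $c$ be continuous and bounded in $\Omega$. Recall that $\lambda^+$ is the supremum of the $\lambda$ for which $F[u]+(c+\lambda)u^{1+\alpha}=0$ has a positive viscosity supersolution. In this section we assume that $c+\lambda^+>0$ in $\Omega$.

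A positive eigenfunction is a viscosity solution $u\in C(\Ob)$ of (\ref{eig}) with $u>0$ in $\Omega$. Thus $F[u]=-(c+\lambda^+)u^{1+\alpha}<0$, and \emph{$u$ is constant on no ball}. By Corollary \ref{reg} and Lemma \ref{hopf},
\begin{equation}\label{bd}
u\in C^1(\Ob),\qquad\nabla u\ne0\ \mbox{ on }\partial\Omega.
\end{equation}

\begin{theo}\label{uni}
Assume (F), (J), (H), $c+\lambda^+>0$ in $\Omega$, and one of the following:

1) $\partial\Omega$ is connected;

2) $N=2$;

3) $\tilde F$ is convex or concave in $M$.

\noindent Then any two positive eigenfunctions $\varphi$ and $\psi$ are proportional.
\end{theo}

\begin{rema}
Cases 1) and 2) contain \cite[Theorem 4.1]{BD}. Conditions 2) and 3) serve only to ensure that $\varphi\in W^{2,1}_{loc}(\Omega)$. The corresponding statement for $\lambda^-$ follows by changing $u$ into $-u$.
\end{rema}

We need two preliminary results. The first is a local form of the strict comparison principle of \cite{BD}, and treats interior and boundary points together.

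\begin{prop}\label{strong}
Let $u\ge v$ be positive eigenfunctions and $x_0\in\Ob$. If $u(x_0)=v(x_0)$ and $\nabla u(x_0)=\nabla v(x_0)\ne0$, then $u=v$ in a neighborhood of $x_0$ in $\Ob$.
\end{prop}

\noindent{\em Proof.}
Let $w=u-v$ and $f=-(c+\lambda^+)u^{1+\alpha}$, so that $F[u]=f<0$ and $F[v]\ge f$. Choose an open neighborhood of $x_0$ whose intersection $O$ with $\Omega$ is connected, with $|\nabla v|\ge\delta>0$ in $O$. By Lemma \ref{hopf} it suffices to show that
$$\Mm(D^2w)-b|\nabla w|\le0\ \mbox{ in }O,\qquad b=|h|_\infty+|f|_\infty\delta^{-1-\alpha}.$$
If this fails, there are $\phi\in C^2$ and $\eta>0$ such that $w-\phi$ has a strict local minimum at some $z\in O$, and $\Mm(D^2\phi)-b|\nabla\phi|\ge\eta$ near $z$. Since $|t^{-\alpha}-1|\le|t-1|$ for $t\ge0$,
$$\big|\,|\nabla(v+\phi)|^{-\alpha}-|\nabla v|^{-\alpha}\big|\le\delta^{-1-\alpha}|\nabla\phi|.$$
Therefore, near $z$ and in the viscosity sense,
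$$G[v+\phi]\ge f|\nabla v|^{-\alpha}+\Mm(D^2\phi)-|h|_\infty|\nabla\phi|\ge f|\nabla(v+\phi)|^{-\alpha}+\eta.$$
As $\nabla(v+\phi)$ is bounded, $F[v+\phi]\ge f+\eta'$ near $z$ for some $\eta'>0$. Proposition \ref{comp}, applied to $u$ and $v+\phi$ on a small closed ball centered at $z$, shows that $u$ is constant near $z$. This is impossible for an eigenfunction.
\qed

The second result takes the place of Sard's theorem and of the topology.

\begin{lemme}\label{cut}
Let $u\in C^1(\Ob)\cap W^{2,1}_{loc}(\Omega)$ vanish on $\partial\Omega$. Let $E\subset\Ob$ be closed, and let $K$ be its boundary relative to $\Ob$. Suppose that $K\subset\Omega$ and $\nabla u=0$ on $K$. Then the field $\xi$, equal to $\nabla u$ in $\Omega\setminus E$ and to $0$ elsewhere in $\R^N$, is the gradient of a Lipschitz function $U$ on $\R^N$, and $U\in C^1(\Omega)$.
\end{lemme}

\noindent{\em Proof.}
Let $\chi$ be the characteristic function of $\Omega\setminus E$, and $T_\delta(t)=\operatorname{sign}(t)(|t|-\delta)^+$. The function $T_\delta(\partial_iu)$ vanishes near $K$, and $\chi$ is locally constant in $\Omega\setminus K$. So, as distributions in $\Omega$,
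$$\partial_j\big(\chi\,T_\delta(\partial_iu)\big)=\chi\,\mathbf 1_{\{|\partial_iu|>\delta\}}\,\partial_{ij}u.$$
Let $\delta\to0$, and recall that $\partial_{ij}u=0$ a.e.\ on $\{\partial_iu=0\}$ \cite[Lemma 7.7]{GT}. We obtain $\partial_j\xi_i=\chi\,\partial_{ij}u$, which is symmetric in $i$ and $j$. Near a point of $\partial\Omega$, the field $\xi$ is either $0$ or the gradient of the extension of $u$ by zero, since that point is not in $K$.

Thus $\xi$ is bounded and curl free in all of $\R^N$, and so it is the gradient of a Lipschitz function. Finally, $\xi$ is continuous in $\Omega$ because $\nabla u=0$ on $K$.
\qed

\noindent{\em Proof of Theorem \ref{uni}.}
By (\ref{bd}), $\psi/\varphi$ extends to a positive continuous function on $\Ob$, equal on $\partial\Omega$ to the quotient of the normal derivatives. Let $\Gamma$ be its maximum and $E\subset\Ob$ the set where it is attained. Put
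$$u=\Gamma\varphi,\qquad v=\psi,\qquad w=u-v\ge0,\qquad f=-(c+\lambda^+)u^{1+\alpha}.$$
Then $w$ and $\nabla w$ vanish on $E$, and $w>0$ in $\Omega\setminus E$. We must show that $w\equiv0$.

Let $K$ be the boundary of $E$ relative to $\Ob$. Proposition \ref{strong} gives $\nabla u=0$ on $K$, and hence $K\subset\Omega$ by (\ref{bd}). In particular $E\cap\partial\Omega$ is open and closed in $\partial\Omega$.

In case 1), the maximum of $\psi/\varphi$ is therefore attained either on all of $\partial\Omega$ or nowhere on it, and the same is true of the maximum of $\varphi/\psi$. If both are attained on $\partial\Omega$, the quotient is constant and we are done. So, exchanging $\varphi$ and $\psi$ if necessary, we may assume in case 1) that $E\subset\Omega$.

\medskip
\noindent{\bf Claim.} {\em There is a Lipschitz function $U$ on $\Ob$ such that, with $V=U-w$,}

(a) {\em $F[U]\le f$ and $F[V]\ge f$ in $\Omega$;}

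(b) {\em $U$ is constant near each point of $E\cap\partial\Omega$;}

(c) {\em $U$ is constant on no ball contained in $\Omega\setminus E$.}

\medskip
We first show how the Claim ends the proof. Since $\partial\Omega\setminus E$ is compact, $E$ has a compact neighborhood $Q$ in $\Ob$ with $Q\cap\partial\Omega\subset E$. Let $Z$ be the set where
$$V-(1+\varepsilon)U=-w-\varepsilon U$$
attains its maximum over $Q$. As $w=0$ on $E$ and $w>0$ on $Q\setminus E$, we can fix $\varepsilon>0$ so small that $Q$ is also a neighborhood of $Z$ in $\Ob$.

We apply Proposition \ref{comp} to $(1+\varepsilon)U$ and $V$. The points of $Z\cap\partial\Omega$ are flat by (b). Around the other points of $Z$, by (a),
$$F[(1+\varepsilon)U]\le(1+\varepsilon)^{1+\alpha}f,\qquad F[V]\ge f,\qquad(1+\varepsilon)^{1+\alpha}f<f<0.$$
Hence each $z\in Z$ has a neighborhood $B\subset Q$, open in $\Ob$, on which $U$ is constant. By (c), $B$ does not meet $\Omega\setminus E$. So $w=0$ on $B$, and $-w-\varepsilon U$ is constant on $B$, which means that $B\subset Z$.

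Thus $Z$ is non empty, open and closed in $\Ob$, and $w=0$ on $Z$. Since $\Ob$ is connected, $w\equiv0$, that is $\psi=\Gamma\varphi$.

\medskip
\noindent{\em Proof of the Claim.}
In case 1) take $U=u$; then $V=v$, and (b) is vacuous.

In cases 2) and 3), $u\in W^{2,1}_{loc}(\Omega)$ by Corollary \ref{reg}, and we take $U$ from Lemma \ref{cut}. The field $\xi$ vanishes near $E\cap\partial\Omega$, which gives (b). In the open set $\Omega\setminus E$ the function $U-u=V-v$ is locally constant. This gives (c), and also (a) in that set. At the points of $E\cap\Omega$ the $C^1$ functions $U$ and $V$ have zero gradient, so no admissible test function touches them, and (a) holds there too.
\qed

\end{document}
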